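\documentclass[a4paper,12pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{IT}{Invariance Theorem}
\newtheorem*{CT}{Comparison Theorem}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Quasi-isotopy of links: weak, ordinary and strong}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Melikhov and Repov\v s introduced three versions of $k$-quasi-isotopy of links (2001)
and asked for invariants that tell them apart when $k=1$.
We show that for every $k$ one invariant does so: the Alexander polynomial, divided by
those of the components and reduced modulo all $(t_i-1)^{2k+1}$.
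Strong $k$-quasi-isotopy preserves it, ordinary $k$-quasi-isotopy preserves it only up to
a unit, and weak $k$-quasi-isotopy does not preserve it even up to a unit.
The last distinction is made on three-component links.
For $k=1$ three components are necessary, which disproves a conjecture of the same authors.
\end{abstract}

\maketitle

\section{Introduction}

This paper shows that weak, ordinary and strong $k$-quasi-isotopy are three different
equivalence relations on links, for every $k\ge1$.
The case $k=1$ is a problem of Melikhov and Repov\v s \cite[Problem 2.1]{MR1}.

Let $L=K_1\cup\dots\cup K_m$ be an ordered oriented PL link in $S^3$, where $m\ge2$.
We write
\[\Lambda=\Z[t_1^{\pm1},\dots,t_m^{\pm1}],\qquad z_i=t_i-1,\qquad
A_n=\Lambda/(z_1^n,\dots,z_m^n),\]
and $\doteq$ stands for equality up to a factor $\pm t_1^{a_1}\cdots t_m^{a_m}$.
The Alexander polynomial of a knot equals $\pm1$ at $1$, so each $\Delta_{K_i}(t_i)$ is
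invertible in $A_n$.
Hence
\[[L]_n=\frac{\Delta_L(t_1,\dots,t_m)}{\Delta_{K_1}(t_1)\cdots\Delta_{K_m}(t_m)}\in A_n\]
is well defined up to $\doteq$.

\begin{IT}
Let $k\ge1$.

(a) If $L$ and $L^*$ are weakly $k$-quasi-isotopic, then $[L]_{2k}\doteq[L^*]_{2k}$.

(b) If they are $k$-quasi-isotopic, then $[L^*]_{2k+1}$ is the product of $[L]_{2k+1}$
and a unit of $A_{2k+1}$.

(c) If they are strongly $k$-quasi-isotopic, then $[L]_{2k+1}\doteq[L^*]_{2k+1}$.
\end{IT}

For instance, on two-component links with nonzero linking number, (c) implies that the
rational number
\[\frac{\partial^{2k+2}}{\partial x^{2k}\,\partial y^2}\,
\log\big|\Delta_L(e^x,e^y)\big|\ \Big|_{x=y=0}\]
is an invariant of strong $k$-quasi-isotopy.
We will see that ordinary $k$-quasi-isotopy can change it.

\begin{CT}
Let $k\ge1$.

(a) Every $k$-quasi-isotopy class of two-component links with nonzero linking number
contains infinitely many strong $k$-quasi-isotopy classes.

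(b) There exist three-component links that are weakly $k$-quasi-isotopic but not
$k$-quasi-isotopic.

(c) Weakly $1$-quasi-isotopic two-component links are $1$-quasi-isotopic.
\end{CT}

The examples in (a) and (b) extend to any larger number of components
(Remark \ref{more}).
So for $k=1$ the comparison is complete: on links of two or more components, the only
coincidence among the three relations is the one in (c).
Part (c) also disproves a conjecture stated in \cite[\S2.1]{MR1}; see \S\ref{tests}.
For $k\ge2$ we do not decide whether the weak and the ordinary relations agree on
two-component links.

The Invariance Theorem and parts (a), (b) of the Comparison Theorem are proved in
\S\ref{invariance}, and part (c) in \S\ref{addendum}.
Definitions and earlier results are recalled in \S\ref{background}.

Behind the results of \S\ref{invariance} is a single crossing change formula
(\S\ref{formula}).
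It says that under any of the three relations, a self-crossing of $K_1$ affects the
Alexander polynomial, divided by that of $K_1$, only from order $z_1^{2k}$ onwards.
The term of that order is governed by the equivariant self-linking of one cycle in the
complement of the other components.
This cycle is null-homologous, null-homotopic or contained in a ball, depending on the
version of quasi-isotopy.
Correspondingly, its normalized self-linking is a rational function, a Laurent polynomial
or zero.

\section{Background}\label{background}

\subsection{Quasi-isotopy}\label{definition}
We follow \cite{MR1} and \cite{MR2}.
Let $f$ be a PL map of a disjoint union of $m$ circles to $S^3$ that has just one double
point $x$.
It is a {\it $k$-quasi-embedding} if there are compact polyhedra
$P_0=\{x\},P_1,\dots,P_k$ in $S^3$ and closed arcs $J_0,\dots,J_k$ in the domain such that
\begin{itemize}
\item $f^{-1}(P_j)\subset J_j$ for $j\le k$;
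\item $P_j\cup f(J_j)\subset P_{j+1}$ for $j<k$, and this inclusion is null-homotopic.
\end{itemize}
It is a {\it strong} $k$-quasi-embedding if in addition $P_1,\dots,P_k$ are PL $3$-balls.
For a {\it weak} $k$-quasi-embedding, the inclusions are only required to be zero on
reduced integral homology.

Two links are {\it (weakly, strongly) $k$-quasi-isotopic} if they are related by ambient
isotopies and by crossing changes whose intermediate singular links are (weak, strong)
$k$-quasi-embeddings.
Thus the strong relation implies the ordinary one, which implies the weak one.
All three imply link homotopy, and all three pass to sublinks.

The double point divides the singular component into two loops, called {\it lobes}.
Being a $1$-quasi-embedding means that some lobe is null-homotopic in the complement of
the other components.
Being a weak one means that some lobe is null-homologous there \cite[\S1.1]{MR2}.

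\subsection{Known invariants}
The interest of these relations comes from wild links.
All sufficiently close PL approximations of a topological link are strongly
$k$-quasi-isotopic, and so are any two topologically isotopic PL links
\cite[Corollary 1.4]{MR1}.

The following are known to be invariant under $k$-quasi-isotopy:
\begin{itemize}
\item for $k=1$, the generalized Sato--Levine invariant \cite{MR1};
\item Cochran's derived invariant $\beta^k$ (defined in \cite{Co}), and the coefficient
of $z^{m-1+2k}$ in the Conway polynomial modulo the preceding coefficients \cite{MR2};
\item Milnor's invariants in which no index occurs more than $k+1$ times \cite{MM};
\item those invariants of colored type $k$ that are unaffected by local knots \cite{Me};
\item the coefficient of $z^{m-1+2k}$ in the Conway polynomial divided by those of the
components \cite{Me}.
\end{itemize}
The second and the last items are the closest predecessors of the Invariance Theorem.
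Dividing a link polynomial by the polynomials of the components goes back to Traldi and
Rolfsen (see \cite[\S1.2]{Me}).
To our knowledge, no invariant has previously been shown to separate any two of the three
relations.

\subsection{Remarks on the test links}\label{tests}
Two links are proposed in \cite[\S2.1]{MR1} as candidates for separating the relations.
The first is the untwisted Whitehead double of the Whitehead link.
It is $1$-quasi-isotopic to the unlink, and was expected not to be strongly so.
Our invariant says nothing about it, because its linking number is zero
(Remark \ref{split}).

The second is a link of two trefoils, made from the Hopf link by a twisted Whitehead
doubling of both components.
It is weakly $1$-quasi-isotopic to the unlink, and was conjectured not to be
$1$-quasi-isotopic to it.
By part (c) of the Comparison Theorem, this conjecture is false.

\subsection{Linking numbers in abelian covers}
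The material of this subsection is standard; see \cite{Bl}, \cite{KY}, \cite{Hi}.
Here we also allow $m=1$.

Let $X=S^3\setminus L$, and let $\tilde X$ be its universal abelian cover.
For a $\Lambda$-algebra $S$, the chains of $X$ over $S$ are the elements of
$C_*(\tilde X)\otimes_\Lambda S$.
Let $F$ be the field of fractions of $\Lambda$, with the involution $\bar t_i=t_i^{-1}$.
The polynomial $\Delta_L$ is the order of the module $H_1(X;\Lambda)$.
Since $X$ is homotopy equivalent to a finite $2$-complex of Euler characteristic zero,
$\Delta_L\ne0$ if and only if $H_*(X;F)=0$.

For a $2$-chain $C$ and a $1$-cycle $b$ in $\tilde X$ whose projections are in general
position, let
\[C\cdot b=\sum_g\langle C,gb\rangle\,g,\]
where $g$ runs over the deck transformations and $\langle\ ,\ \rangle$ is the intersection
number.
Suppose that $\Delta_L\ne0$.
If $a$ and $b$ are $1$-cycles in $\tilde X$ with disjoint projections, let
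$\lambda_L(a,b)=C\cdot b\in F$, where $C$ is a chain over $F$ with $\partial C=a$.
This does not depend on $C$, is linear in $a$, and satisfies
$\lambda_L(b,a)=\overline{\lambda_L(a,b)}$.
The ordinary linking number of the projections of $a$ and $b$ will be denoted $\lk(a,b)$.

\begin{lemma}\label{surgery}
Suppose that $\Delta_L\ne0$.
Let $\gamma\subset X$ be a circle which is unknotted in $S^3$ and null-homologous in $X$.
Let $\gamma'$ be its zero-framed parallel, and lift the two side by side to $\tilde X$.
If $L^*$ is obtained from $L$ by $1/j$-surgery on $\gamma$, then
\[\Delta_{L^*}\doteq\big(1+j\lambda_L(\gamma',\gamma)\big)\,\Delta_L.\]
\end{lemma}

\begin{proof}
We replace the complements of $L$ and $L^*$ by the compact exteriors $X$ and $X^*$.
Let $Y$ be the exterior of $\gamma$ in $X$, let $T$ be its new boundary torus, and let
$\mu\subset T$ be the meridian of $\gamma$.
Each of $X$, $X^*$ is obtained from $Y$ by attaching one $2$-cell and one $3$-cell.
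The $2$-cell is attached along $\mu$ and along $\mu+j\gamma'$, respectively.

Since $X$ is $F$-acyclic, $H_*(Y;F)$ has the basis $[\mu]$, $[T]$.
Intersecting with $Y$ a chain bounded by $\gamma'$, we see that
$[\gamma']=\lambda_L(\gamma',\gamma)[\mu]$.
Hence the boundary maps $H_3(X,Y;F)\to H_2(Y;F)$ and $H_3(X^*,Y;F)\to H_2(Y;F)$ are both
given by $\pm1$.
The boundary maps $H_2(X,Y;F)\to H_1(Y;F)$ and $H_2(X^*,Y;F)\to H_1(Y;F)$ are given by $1$
and by $1+j\lambda_L(\gamma',\gamma)$.

If the latter factor vanishes, then $X^*$ is not $F$-acyclic, so $\Delta_{L^*}=0$.
Otherwise the Reidemeister torsions of $X^*$ and $X$ differ by this factor, by the
multiplicativity of torsion \cite[Theorem 3.2]{Mi2}.
The torsion of a link exterior is its Alexander polynomial if $m\ge2$, and its Alexander
polynomial divided by $t_1-1$ if $m=1$ (see \cite[\S1.1]{Tu}).
\end{proof}

\section{Crossing change formula}\label{formula}

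\subsection{The formula}\label{setup}
Let $m\ge2$, and let $L^*$ be obtained from $L$ by a self-crossing of $K:=K_1$, which
turns it into $K^*$.
This crossing change is the $1/j$-surgery, $j=\pm1$, on a {\it crossing circle} $\gamma$.
The circle $\gamma$ bounds a disk that meets $L$ in two points of $K$ with opposite signs.
We fix the following notation:
\begin{itemize}
\item $t=t_1$, $z=z_1$ and $\Lambda_1=\Z[t^{\pm1}]$;
\item $L'=L\setminus K$ and $X'=S^3\setminus L'$, with universal abelian cover
$\tilde X'$;
\item $\Lambda'=\Z[t_2^{\pm1},\dots,t_m^{\pm1}]$, and $F'$ is its field of fractions;
\item $R$ is the localization of $\Lambda$ at the prime ideal $(z)$.
\end{itemize}
Thus $R$ is a discrete valuation ring with residue field $F'$.
It is preserved by the involution, since $\bar z=-t^{-1}z$.
We have $z^nR\cap\Lambda=z^n\Lambda$ for all $n\ge0$.
The image in $F'$ of an element of $R$ will be called its {\it residue}.

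A {\it carrier of depth $k$} for the crossing change is a pair $(U,\delta)$ such that
\begin{enumerate}
\item $U$ is a connected open subset of $X'$ which contains $\gamma$ and meets $K$;
\item $H_1(U)\to H_1(X')$ is zero;
\item $\delta\in H_1(U\setminus K;\Lambda_1)$, and $z^k\delta$ is represented by a lift
of $\gamma$.
\end{enumerate}
Here the homology over $\Lambda_1$ is that of the preimage of $U\setminus K$ in the
infinite cyclic cover of $S^3\setminus K$.
By (2), the preimage of $U\setminus K$ in $\tilde X$ is a disjoint union of copies of this
preimage.
We fix one copy.
Then chains of $U\setminus K$ over $\Lambda_1$ can be regarded as chains in either cover,
and their intersection numbers are the same in both.

Suppose that $\Delta_L\ne0$.
Let $a$ and $b$ be two cycles with disjoint projections, each representing $\delta$,
and let
\[D=\lambda_L(a,b)-\lambda_K(a,b).\]

\begin{proposition}\label{jump}
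The product $\Delta_LD$ lies in $R$, its residue $q$ lies in $\Lambda'$, and
\[[L^*]_{2k+1}\doteq\frac{\Delta_L\pm z^{2k}q}{\Delta_{K_1}(t_1)\cdots\Delta_{K_m}(t_m)}.\]
\end{proposition}

\begin{proof}
The $R$-module $H_1(X;R)$ has order $\Delta_L$, and so is annihilated by $\Delta_L$.
Hence $\Delta_L\lambda_L$ takes values in $R$.
Similarly, $\Delta_K$ annihilates the Alexander module of $K$, and it is a unit of $R$.
Hence $\lambda_K$ takes values in $R$.
By projecting a bounding chain to $S^3$, we see that the residue of $\lambda_K$ is $\lk$.
In particular, $\Delta_LD\in R$.

Next, consider $\lambda_L-\lambda_K$ on pairs of cycles of $U\setminus K$ over $\Lambda_1$.
If the first cycle is changed by the boundary of a chain of $U\setminus K$, then
$\lambda_L$ and $\lambda_K$ change by the same intersection number.
By symmetry, the same is true of the second cycle.
So $\lambda_L-\lambda_K$ is a sesquilinear form on $H_1(U\setminus K;\Lambda_1)$, and (3)
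yields
\[\lambda_L(\gamma',\gamma)=\lambda_K(\gamma',\gamma)+(z\bar z)^kD.\]

Let $u=1+j\lambda_K(\gamma',\gamma)$.
By Lemma \ref{surgery}, applied to $K$ and to $L$, we may normalize $\Delta_{K^*}$ and
$\Delta_{L^*}$ so that
\[\Delta_{K^*}=u\Delta_K\qquad\text{and}\qquad
\Delta_{L^*}=\big(u+j(z\bar z)^kD\big)\Delta_L.\]
Then
\[\Delta_K\Delta_{L^*}-\Delta_{K^*}\Delta_L=j(z\bar z)^k\,\Delta_K\Delta_LD.\]
The left hand side lies in $\Lambda$, and the right hand side in $z^{2k}R$.
Therefore $\Delta_K\Delta_LD\in\Lambda$.
Since $\Delta_K(1)=\pm1$, it follows that $q\in\Lambda'$, and that the right hand side is
congruent to $\pm z^{2k}q$ modulo $z^{2k+1}\Lambda$.
It remains to pass to $A_{2k+1}$ and divide by
$\Delta_{K^*}\Delta_{K_1}\cdots\Delta_{K_m}$, using that $z^{2k}\Delta_{K^*}=\pm z^{2k}$
there.
\end{proof}

\subsection{The residue}
Let $a_0$ and $b_0$ be the images of $a$ and $b$ under the natural map
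$\tilde X\to\tilde X'$.
On chains, this map sets $t=1$.
The set $U$ lifts homeomorphically to $\tilde X'$, and $a_0$, $b_0$ are integral cycles in
one such lift.

\begin{lemma}\label{regular}
Suppose that $z$ does not divide $\Delta_L$.
If $E$ is any chain of $X'$ over $F'$ such that $\partial E=a_0$, then
\[q=\eta\,\Delta_L(1,t_2,\dots,t_m),\qquad\text{where}\quad\eta=E\cdot b_0-\lk(a,b).\]
\end{lemma}

\begin{proof}
By the hypothesis $H_1(X;R)=0$, so both $a$ and $b$ bound over $R$.
Let $a=\partial C$, and let $C_0$ be the reduction of $C$ modulo $z$.
The residue of $\lambda_L(a,b)$ is $C_0\cdot b_0$.
Now $C_0-E$ is a cycle of $X'$ over $F'$, and $b_0$ is a boundary over $F'$.
Hence $(C_0-E)\cdot b_0=0$, and the residue of $D$ is $\eta$.
\end{proof}

If $L'$ is a knot and $a$, $b$ are parallel lifts of a knot $h$, then $\eta$ is the
Kojima--Yamasaki function \cite{KY} of the link $h\cup L'$.

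\subsection{Examples}
The following construction is modeled on Milnor's chain-like links \cite{Mi1}; compare
\cite[\S1.2]{MR2}.

\begin{lemma}\label{chain}
Let $h$ be a knot in $X$ which is null-homologous in $X$, and let $k\ge1$.
Then there is a self-crossing of $K$ through a weak $k$-quasi-embedding $f$ that has
a carrier $(U,\delta)$ of depth $k$ with $\pm\delta$ represented by a lift of $h$.
If $h$ is null-homotopic in $X'$, then $f$ is a $k$-quasi-embedding.
\end{lemma}

\begin{proof}
Join $h$ to $K$ by an arc, and let $V$ be a regular neighborhood of the union of $h$ and
this arc.
It is a solid torus which meets $L$ in one arc $I\subset K$.
By a {\it chord} we mean an arc in the interior of $V$ that meets $I$ precisely in its
endpoints.

Let $c_k$ be a chord that goes once along $h$.
Suppose that $c_{i+1}$ has been constructed, where $i\ge1$.
Let $P_i$ be a thin regular neighborhood of $c_{i+1}$.
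It is a ball which meets $I$ in two short arcs.
Let $c_i$ be a chord in the interior of $P_i$ which starts on the first short arc, follows
$c_{i+1}$, goes around the second short arc, and comes back to the first one.
Finally, let $\gamma$ be the boundary of a thin band along $c_1$, which extends slightly
past its endpoints and is twisted so as to meet $I$ with opposite signs.
Let $f$ be the singular link of a crossing change with crossing circle $\gamma$, and let
$P_0$ consist of its double point.

For $i<k$ let $J_i$ be the smallest subarc of $f^{-1}(V)$ that contains $f^{-1}(P_i)$.
Then $P_i\cup f(J_i)$ lies near the union of $c_{i+1}$ and the subarc of $I$ between its
endpoints.
So it lies in the ball $P_{i+1}$ if $i<k-1$, and in $V$ if $i=k-1$.
Let $P_k$ be the exterior of $L'$ with a small open ball about a point of $K\setminus V$
removed.
Then $J_k:=f^{-1}(P_k)$ is an arc, and $\pi_1(P_k)\simeq\pi_1(X')$.
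Since $V$ deformation retracts onto $h$, the inclusion $V\subset P_k$ is zero on reduced
homology.
It is null-homotopic if $h$ is null-homotopic in $X'$.
This proves the assertions about $f$.

Let $\mu\in\pi_1(V\setminus I)$ be a meridian of $I$.
By closing up $c_i$ along the boundary of a thin tube about $I$, we obtain an element
$w_i\in\pi_1(V\setminus I)$.
It is defined up to multiplication by powers of $\mu$ on both sides.
For a suitable choice of the direction in which each $c_i$ goes around $I$, we can take
\[w_k=h,\qquad w_i=w_{i+1}\mu w_{i+1}^{-1}\mu^{-1},\]
and $\gamma$ represents $w_1\mu w_1^{-1}\mu^{-1}$.
Taking the commutator with $\mu$ multiplies the class of a lift by $1-t=-z$.
So a lift of $\gamma$ is homologous to $\pm z^k$ times a lift of $h$, and we can take for
$U$ the interior of $V$.
\end{proof}

\begin{example}\label{two}
Let $L=K_1\cup K_2$ have linking number $l\ne0$.
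By the Torres formula \cite{To}, $\Delta_L(1,1)=\pm l$, so $z$ does not divide $\Delta_L$.

Let $N\subset X$ be a thin solid torus whose core is a meridian of $K_2$.
Its preimage in $\tilde X'$ is its universal cover $\R\times D^2$.
For $n\ge1$ let $h_n\subset N$ be the Whitehead curve with $n$ full twists in its clasp.
Thus $h_n$ is null-homotopic in $N$.
Its consecutive lifts to $\R\times D^2$ have linking number $n$, and all other pairs of
its lifts have linking number zero.
By Lemma \ref{chain}, applied to $h_n$, we obtain a link $L_n$ which is
$k$-quasi-isotopic to $L$.

In Lemma \ref{regular} we may take $a$, $b$ to be parallel lifts of $h_n$, and $E$ to be
an integral chain in $\R\times D^2$.
Then $E\cdot b_0=c+n(t_2+t_2^{-1})$ for some $c\in\Z$.
By projecting $E$ to $N$ we get $\lk(a,b)=c+2n$.
Hence $\eta=nt_2^{-1}z_2^2$, and Proposition \ref{jump} yields
\[[L_n]_{2k+1}\doteq\big(1\pm n\,t_2^{-1}z_1^{2k}z_2^2\big)\,[L]_{2k+1}.\tag{$*$}\]
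\end{example}

\begin{example}\label{three}
Let $h\cup K_2\cup K_3$ be the Borromean rings.
Let $T_n$ be the link obtained from $K_2\cup K_3$ by $1/n$-surgery on a zero-framed
parallel of $h$, that is, by twisting along a disk that $h$ bounds.
Thus $T_0$ is the unlink and $T_1$ is a Whitehead link, so that $\Delta_{T_0}=0$ and
$\Delta_{T_1}\doteq z_2z_3$.
The circle $h$ remains unknotted, and it is null-homologous in the complement of $T_n$.
The $1/j$-surgery on it turns $T_n$ into $T_{n+j}$.

We apply Lemma \ref{surgery} three times.
The passage from $T_1$ to $T_0$ shows that $\lambda_{T_1}(h',h)=1$.
The passage from $T_1$ to $T_2$ then shows that $\Delta_{T_2}\doteq2z_2z_3$.
The passage from $T_2$ to $T_0$ shows that $\lambda_{T_2}(h',h)=\frac12$.

Now let $L=K_1\cup T_2$, where $K_1$ is a small meridian of $K_2$.
This is a connected sum of $T_2$ and the Hopf link along $K_2$, so
$\Delta_L\doteq z_2\Delta_{T_2}\doteq2z_2^2z_3$.
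All components of $L$ are unknotted.
By Lemma \ref{chain}, applied to $h$, we obtain a link $L^*$ which is weakly
$k$-quasi-isotopic to $L$.
In Lemma \ref{regular} we have $\eta=\lambda_{T_2}(h',h)=\frac12$.
Therefore
\[[L]_{2k+1}\doteq2z_2^2z_3\qquad\text{and}\qquad
[L^*]_{2k+1}\doteq\big(2\pm z_1^{2k}\big)z_2^2z_3.\tag{$**$}\]
\end{example}

\section{Invariance theorem}\label{invariance}

\subsection{Sketch of proof}
It suffices to consider one crossing change, and we keep the notation of \S\ref{setup}.
We first show that the polyhedra in the definition of a weak $k$-quasi-embedding provide
a carrier of depth $k$, with each stage contributing one factor $z$.
After that, only the residue $q$ in Proposition \ref{jump} remains to be examined.
If $z$ does not divide $\Delta_L$, this is done by Lemma \ref{regular}.
If it does, $\lambda_L(a,b)$ may have a pole along $z=0$, and we show that the order of
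this pole is too small to contribute to $q$.

\subsection{Construction of a carrier}

\begin{lemma}\label{carrier}
A self-crossing of $K$ through a weak $k$-quasi-embedding $f$ has a carrier $(U,\delta)$
of depth $k$.
If $f$ is a $k$-quasi-embedding, then $U$ can be chosen null-homotopic in $X'$.
If $f$ is a strong $k$-quasi-embedding, then $U$ can be chosen inside a ball in $X'$.
\end{lemma}

\begin{proof}
Let $Q_i=P_i\cup f(J_i)$ for $i<k$, and note that $f^{-1}(Q_i)=J_i$.
Take a fine triangulation of $S^3$ in which the image of $f$ and all the $P_i$ and $Q_i$
are subcomplexes.
Let $U_i$ be the component, containing the double point, of the interior of the second
derived neighborhood of $Q_i$.
Then $f^{-1}(U_i)$ is an open arc, and $U_i$ deformation retracts onto a component
of $Q_i$.
Hence all the inclusions
\[U_0\subset U_1\subset\dots\subset U_{k-1}\subset X'\]
are zero on $H_1$.
Let $U=U_{k-1}$.
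In the ordinary case $Q_{k-1}$ is null-homotopic in $P_k\subset X'$, so $U$ is
null-homotopic in $X'$.
In the strong case $U$ lies in a regular neighborhood of the ball $P_k$.

We may assume that $L$ and $L^*$ differ from the image of $f$ only within a small ball
in $U_0$, which contains $\gamma$.
Then each $U_i\cap K$ is a single open arc, so the kernel of
$H_1(U_i\setminus K)\to H_1(U_i)$ is generated by a meridian of $K$.
The projection of any cycle over $\Lambda_1$ has zero linking number with $K$.
So if this projection bounds in $U_i$, then it bounds in $U_i\setminus K$.
From the exact sequence
\[H_1(U_i\setminus K;\Lambda_1)\xrightarrow{\ z\ }H_1(U_i\setminus K;\Lambda_1)
\longrightarrow H_1(U_i\setminus K;\Z)\]
we conclude that an element of $H_1(U_i\setminus K;\Lambda_1)$ is divisible by $z$
whenever its image in $H_1(U_i)$ is zero.

Since $\gamma$ bounds in $U_0$, the class of its lift equals $z\delta_0$ for some
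$\delta_0\in H_1(U_0\setminus K;\Lambda_1)$.
Since $H_1(U_{i-1})\to H_1(U_i)$ is zero, the image of $\delta_{i-1}$ equals $z\delta_i$
for some $\delta_i\in H_1(U_i\setminus K;\Lambda_1)$.
We take $\delta=\delta_{k-1}$.
\end{proof}

\subsection{Computation of the residue}

\begin{lemma}\label{residue}
Suppose that $\Delta_L\ne0$, and let $(U,\delta)$ be a carrier.

(a) If $U$ is null-homotopic in $X'$, then $q=p\,\Delta_L(1,t_2,\dots,t_m)$ for some
$p\in\Lambda'$.

(b) If $U$ lies in a ball in $X'$, then $q=0$.
\end{lemma}

\begin{proof}
Under either hypothesis, the lift of $U$ to $\tilde X'$ is null-homotopic.
So $a_0$ bounds an integral chain $E$ in $\tilde X'$.
Let $z^e$ be the highest power of $z$ that divides $\Delta_L$.
Then $H:=H_1(X;R)$ is an $R$-module of length $e$.

Suppose first that $e=0$, so that Lemma \ref{regular} applies.
Since $E$ is integral, $\eta\in\Lambda'$, which proves (a).
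In the case (b) we can choose $E$ in a lift of the ball.
Then $E\cdot b_0=\lk(a,b)$, and so $\eta=0$.

Now let $e>0$.
We will show that $q=0$, which proves both assertions.
Since $\lambda_K(a,b)\in R$, it suffices to show that $z^{e-1}\lambda_L(a,b)\in R$.

{\it Case 1: $K$ has nonzero linking number with some other component.}
Then the coefficient system $F'$ is nontrivial on $K$, so
$H_*(X',X;F')\simeq H_{*-2}(K;F')=0$.
Since $a_0$ bounds in $X'$, it therefore bounds over $F'$ in $X$.
By the exact sequence
\[H\xrightarrow{\ z\ }H\longrightarrow H_1(X;F'),\]
the class of $a$ lies in $zH$.
As $z^eH=0$, the cycle $z^{e-1}a$ bounds over $R$.
Hence $z^{e-1}\lambda_L(a,b)\in R$.

{\it Case 2: $K$ has zero linking number with every other component.}
Let us regard $X$ as the compact exterior of $L$.
Modulo $R$, the linking number $\lambda_L$ is the Blanchfield pairing $H\times H\to F/R$.
Its adjoint is the composition
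\[H\longrightarrow H_1(X,\partial X;R)\simeq\overline{H^2(X;R)}
\simeq\overline{\Hom_R(H,F/R)}.\]
Here the isomorphisms are given by Poincar\'e duality and universal coefficients, using
that $H_*(X;R)$ is torsion (see \cite[Chapter 2]{Hi}).
The last module has length $e$.

If $z^{e-1}\lambda_L(a,b)\notin R$, then the image of $a$ in this module is not
annihilated by $z^{e-1}$, and so generates it.
Then $H\to H_1(X,\partial X;R)$ is onto, and consequently
$H_0(\partial X;R)\to H_0(X;R)$ is injective.
But $H_0(X;R)=0$, since $z_2$ is a unit of $R$.
On the other hand, the longitude of $K$ is null-homologous in $X$, so the boundary torus
of $K$ contributes the summand $R/(z)\ne0$ to $H_0(\partial X;R)$.
This is a contradiction.
\end{proof}

\subsection{Proof}

\begin{proof}[Proof of the Invariance Theorem]
We may assume that $L$ and $L^*$ differ by one crossing change and, after renumbering,
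that it is a self-crossing of $K_1$.
There is nothing to prove if $\Delta_L=\Delta_{L^*}=0$.
Since the assertions are symmetric in $L$ and $L^*$, we may assume that $\Delta_L\ne0$.
We apply Proposition \ref{jump} to the carrier given by Lemma \ref{carrier}.

Part (a) follows because $z^{2k}=0$ in $A_{2k}$.
In $A_{2k+1}$ we have $z^{2k}\Delta_L(1,t_2,\dots,t_m)=z^{2k}\Delta_L$.
So in the ordinary case Lemma \ref{residue}(a) yields
\[[L^*]_{2k+1}\doteq(1\pm z^{2k}p)\,[L]_{2k+1}.\]
The first factor is a unit, since $z$ is nilpotent.
This proves (b), and (c) follows from Lemma \ref{residue}(b).
\end{proof}

\begin{proof}[Proof of the Comparison Theorem. (a)]
The monomials $z_1^{i_1}\cdots z_m^{i_m}$ with all $i_r\le2k$ form a basis of $A_{2k+1}$
over $\Z$.
The links $L_n$ of Example \ref{two} are all $k$-quasi-isotopic to $L$.
Suppose that $L_n$ and $L_{n'}$ are strongly $k$-quasi-isotopic.
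The constant term of $[L]_{2k+1}$ is $\pm l\ne0$, so this element is invertible in
$A_{2k+1}\otimes\Q$.
Hence ($*$) and part (c) of the Invariance Theorem give
\[1\pm nw=\pm t_1^rt_2^s\,(1\pm n'w),\qquad\text{where}\quad w=t_2^{-1}z_1^{2k}z_2^2.\]
By comparing the constant and the linear terms we see that $\pm t_1^rt_2^s=1$.
Since $2\le2k$, we have $w\ne0$, and so $n=n'$.
\end{proof}

\begin{proof}[(b)]
The links $L$ and $L^*$ of Example \ref{three} are weakly $k$-quasi-isotopic.
By ($**$), $[L]_{2k+1}$ is divisible by $2$ in $A_{2k+1}$.
But $[L^*]_{2k+1}$ is not, since $z_1^{2k}z_2^2z_3$ belongs to the basis.
By part (b) of the Invariance Theorem, the two links are not $k$-quasi-isotopic.
\end{proof}

\begin{remark}\label{more}
In Lemma \ref{chain} we can put any number of split unknots into the small ball that was
removed from $P_k$.
The crossing change then remains of the same kind.
Since all three relations pass to sublinks, the ordinary and the strong relations differ
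for every $m\ge2$, and the weak and the ordinary relations differ for every $m\ge3$.
\end{remark}

\begin{remark}\label{split}
If all linking numbers of $L$ vanish, then $z$ divides $\Delta_L$ by the Torres formula.
So we are in Case 2 of the proof of Lemma \ref{residue}, where the hypothesis on $U$ was
not used.
For such links, $[L]_{2k+1}$ is therefore invariant up to $\doteq$ even under weak
$k$-quasi-isotopy.
This is why both of our examples involve a nonzero linking number.
\end{remark}

\section{Addendum: Two components revisited}\label{addendum}

Example \ref{three} depends on a curve that is null-homologous, but not null-homotopic, in
the complement of $L'$.
If $L'$ is a knot, the difference between these two properties disappears once we untie
it.
For $k=1$ this can be done within the relation under study.

\begin{lemma}\label{untie}
Let $G$ be a finite graph in $S^3$, and let $K$ be a knot in its complement.
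Then $K$ can be turned into an unknot by crossing changes in $S^3\setminus G$ such that
each intermediate singular knot has a lobe which is null-homotopic in $S^3\setminus G$.
\end{lemma}

\begin{proof}
We use induction on the unknotting number of $K$.
A crossing change that lowers it can be carried out in a thin neighborhood of an arc $c$
which meets $K$ precisely in its endpoints.
By general position $c$ misses $G$.
Let $I$ be an arc of $K$ with the same endpoints.

Since $S^3$ is simply connected, the class of the loop $c\cup I$ in
$\pi_1(S^3\setminus G)$ is a product of conjugates of meridians of $G$ and their inverses.
We take the base point in the interior of $c$, and cancel these factors one at a time.
To cancel a factor, we push a thin finger of $c$ along a generic path that represents the
conjugating element, and then push its tip across $G$ in the appropriate direction.
The path misses $K$, $G$ and the rest of $c$.

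In the end we obtain an arc $c'$ which misses $G$, such that $c'\cup I$ is null-homotopic
in $S^3\setminus G$.
This arc is ambient isotopic to $c$ in $S^3$ keeping $K$ fixed.
So there is a crossing change in a thin neighborhood of $c'$ which also lowers the
unknotting number.
One lobe of its singular knot is homotopic to $c'\cup I$ in $S^3\setminus G$.
\end{proof}

\begin{proof}[Proof of the Comparison Theorem. (c)]
Consider a two-component weak $1$-quasi-embedding.
Let $G$ be its singular component and $K_2$ the other one.
Let $\ell\subset G$ be a lobe such that $\lk(\ell,K_2)=0$.
By Lemma \ref{untie} we can turn $K_2$ into an unknot $O$ in the complement of $G$.

Choose the two resolutions $K_+$ and $K_-$ of $G$ so close to $G$ that they miss this
homotopy and the finitely many null-homotopies of lobes.
Then $K_\pm\cup K_2$ is $1$-quasi-isotopic to $K_\pm\cup O$, for either sign.
Since the homotopy misses $\ell$, we have $\lk(\ell,O)=0$.
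But $\pi_1(S^3\setminus O)\simeq\Z$, so $\ell$ is null-homotopic in the complement of $O$.
Hence $K_+\cup O$ and $K_-\cup O$ are $1$-quasi-isotopic, and therefore so are
$K_+\cup K_2$ and $K_-\cup K_2$.
\end{proof}

Question: Are weakly $k$-quasi-isotopic two-component links $k$-quasi-isotopic for some
$k\ge2$?

\end{document}
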